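\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\etal}{\textit{et al.}}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title{Nearly Tight Space Bounds for Dynamic Filters\\ with Constant Time Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dynamic filter maintains a set of at most $n$ keys under insertions and deletions. It answers membership queries with no false negatives and with false positive probability at most $\eps$. For $\eps=o(1)$, the optimal space is known to be $n\log(e/\eps)\pm o(n)$ bits. For constant $\eps$, the known bounds are far apart: at $\eps=1/2$, they are about $1.1$ and $2.29$ bits per key.

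We improve both sides. We prove an explicit lower bound for every $\eps$ and every dynamic filter. We also give a filter with constant time operations in the worst case (whp) that is smaller than all previous ones when $\eps>0.36$. The two bounds differ by $\eps/2+O(\eps^2)$ bits per key. They place the optimum between $8.079$ and $8.085$ bits per key at $\eps=1\%$, and between $1.913$ and $2.201$ at $\eps=1/2$. For history independent filters, we narrow the gap to about $2\%$ for every $\eps$. The general lower bound uses only a sliding window of random keys.
\end{abstract}

\section{Introduction}
We study how much memory is needed to answer approximate membership queries on a changing set. A \emph{filter} represents a set of at most $n$ keys from a universe of size $u$. It must accept every key in the set, and it may accept any other key with probability at most $\eps$. A filter is \emph{static} if the set is fixed, and \emph{dynamic} if keys are inserted and deleted.

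Carter \etal~\cite{CFGMW} showed that, over a large universe, even a static filter needs about $n\log(1/\eps)$ bits.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.} Bercea and Even~\cite{BE} designed a dynamic filter with constant time operations whose space is $(1+o(1))\cdot n\log(1/\eps)+O(n)$ bits. For $\eps=o(1)$, the linear term is now understood. Kuszmaul, Liang, and Zhou~\cite{KLZ} proved that $n\log(e/\eps)-o(n)$ bits are necessary. Bender \etal~\cite{BFKKL} attain this space with constant time operations, as long as $\log(1/\eps)$ is slightly sublogarithmic in $n$.

\medskip\noindent\textbf{The Constant Error Setting.}
When $\eps$ is fixed, the $O(n)$ term has the same order as the main term, so the problem is to find the optimal number of bits per key. Let
\[
\lambda(\eps)\triangleq\ln\frac1{1-\eps}\;,
\]
and let $H_\lambda$ denote the entropy, in bits, of a Poisson variable with mean $\lambda$. A \emph{fingerprint filter} hashes the keys to about $n/\lambda(\eps)$ cells and counts the keys in each cell. The entropy of the counters, per key, is
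\[
F(\eps)\triangleq \frac{H_{\lambda(\eps)}}{\lambda(\eps)}\;.
\]
Blelloch \etal~\cite{BHKLZ} recently achieved $(F(\eps)+o(1))n$ bits with constant time operations. The known lower bounds for fixed $\eps$~\cite{LP,KW,CSY} show that the static bound cannot be attained, but they remain far below $F(\eps)$. For example, $F(1/2)\approx2.288$, while the lower bounds at $\eps=1/2$ are about $1.1$.

\subsection{Our Contributions}
Our first theorem replaces the space bound of~\cite{BE} with an explicit rate $F^*(\eps)\le F(\eps)$. Let $\eps_0\approx0.356$ be the minimizer of $F(\eps)/(1-\eps)$ (see Obs.~\ref{obs:min}), and define
\[
F^*(\eps)\triangleq
\begin{cases}
F(\eps)&\text{if $\eps\le\eps_0$,}\\[2pt]
\dfrac{1-\eps}{1-\eps_0}\cdot F(\eps_0)\approx4.401\,(1-\eps)&\text{if $\eps>\eps_0$.}
\end{cases}
\]

\begin{theorem}\label{thm:upper}
Fix $\eps\in(0,1)$ and $a\ge2$, and let $u=\poly(n)$. For all large $n$, there is a dynamic filter with capacity $n$ over $[u]$ that satisfies the following on every sequence of at most $n^a$ operations: (1)~It overflows with probability at most $n^{-a}$. (2)~Until it overflows, each operation takes constant time. (3)~It occupies $(F^*(\eps)+o(1))n$ bits, including its hash function and tables. (4)~Each query is a false positive with probability at most $\eps$.
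\end{theorem}

For $\eps\le\eps_0$, this is the rate of~\cite{BHKLZ}. For every $\eps>\eps_0$, it is strictly smaller, so uniform fingerprinting is not optimal in that range.

Our main result is that no filter can do much better, whatever its running time. Let $\eps_1\approx0.606$ be the root in $(0,1)$ of $(1-\eps)\lambda(\eps)=\eps^2$, and define
\[
L(\eps)\triangleq
\begin{cases}
\log\dfrac{e\,(1-\eps)\,\lambda(\eps)}{\eps^2}&\text{if $\eps\le\eps_1$,}\\[8pt]
\dfrac{1-\eps}{1-\eps_1}\cdot\log e\approx3.66\,(1-\eps)&\text{if $\eps>\eps_1$.}
\end{cases}
\]

\begin{theorem}\label{thm:lower}
Let $n,K,v\ge2$ be integers, let $u>Knv$, and let $\eps\in(0,1)$. Every dynamic filter over $[u]$ with capacity $n$ and error $\eps$ that supports $2Kn$ operations uses at least
\[
L(\eps)\cdot n-O\!\left(\frac nK+\frac n{\sqrt{\eps v}}+\log n\right)
\]
bits, where the hidden constant is absolute. In particular, $(L(\eps)-o(1))n$ bits are necessary if $u=\omega(n/\eps)$ and the filter supports $\omega(n)$ operations.
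\end{theorem}

In Theorem~\ref{thm:lower}, $\eps$ may depend on $n$. By Obs.~\ref{obs:gap},
\[
L(\eps)=\log\frac e\eps-\frac{\log e}2\,\eps+O(\eps^2)
\qquad\text{and}\qquad
F^*(\eps)=\log\frac e\eps-\frac{\log e-1}2\,\eps+O(\eps^2)\;.
\]
Thus the theorem of~\cite{KLZ} is the special case $\eps=o(1)$. Moreover, the next term of the optimal rate is determined up to a constant factor: the rate is $\log(e/\eps)-\Theta(\eps)$.

A stronger bound holds for \emph{history independent} filters, whose state is determined by their random bits and the current set. Let
\[
G(\eps)\triangleq\int_0^1\log\frac1{1-(1-\eps)^t}\,dt\;,
\]
and let $G^*$ be the largest convex function on $[0,1]$ that is bounded above by $G$.

\begin{theorem}\label{thm:hi}
Fix $\eps\in(0,1)$ and let $u=\omega(n^3)$. Every history independent dynamic filter over $[u]$ with capacity $n$ and error $\eps$ uses at least $(G^*(\eps)-o(1))n$ bits.
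\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
$\eps$&$0.01$&$0.1$&$0.25$&$0.5$&$0.9$\\\hline
static lower bound~\cite{CFGMW}&6.643&3.321&2&1&0.152\\
lower bound $L$ (Thm.~\ref{thm:lower})&8.079&4.687&3.230&1.913&0.365\\
history independent lower bound $G^*$ (Thm.~\ref{thm:hi})&8.082&4.727&3.342&2.157&0.431\\
upper bound $F^*$ (Thm.~\ref{thm:upper})&8.085&4.742&3.379&2.201&0.441\\
previous upper bound $F$~\cite{BHKLZ}&8.085&4.742&3.379&2.288&1.119
\end{tabular}
\caption{Bits per key. Lower bounds are rounded down and upper bounds are rounded up.}
\end{table}

We do not determine the exact optimum for any fixed $\eps$. We conjecture that it is $F^*(\eps)$, but this remains open even for history independent filters.

\subsection{Our Model}
\noindent\textbf{Memory Access Model.}
Theorem~\ref{thm:upper} is in the word RAM model with words of $\Theta(\log n)$ bits. The lower bounds charge only for the state that is kept between operations. Computation and random bits are free.

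\medskip\noindent\textbf{Success Probability.}
The operations are chosen independently of the filter's random bits. A filter that has overflowed accepts every key from then on. Hence a filter with error $\eps$ and overflow probability $\eta$ is subject to our lower bounds with error $\eps+\eta$.

\medskip\noindent\textbf{Hash Functions.}
The construction uses one hash function. We treat it as fully random in Secs.~\ref{sec:reduce} and~\ref{sec:filter}, and remove this assumption in Sec.~\ref{sec:hash}.

\subsection{Related Work}
\noindent\textbf{Filters.}
Fingerprinting is due to Carter \etal~\cite{CFGMW}, and Pagh \etal~\cite{PPR} support deletions by storing the fingerprints as a multiset. The construction closest to ours is the entropy-coded counter array of~\cite{BHKLZ}. Our only change to the stored information is to discard some of the counters. This is the time-sharing argument of rate-distortion theory. Accepting part of the universe outright also appears in filters for skewed inputs~\cite{BHP}. Our layout of bins and a spare follows~\cite{ANS,BE}, and storing atypical blocks separately is a known technique in compression with local updates~\cite{VT}.

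\medskip\noindent\textbf{Lower Bounds.}
Lovett and Porat~\cite{LP} gave the first separation from the static bound, for constant $\eps$. Kuszmaul and Walzer~\cite{KW} proved a lower bound of $n\log(1/\eps)+\Omega(n)$ that persists as $\eps\to0$. Chen, Shen, and Yu~\cite{CSY} proved a separation for every fixed $\eps$, assuming only $u=\omega(n)$. Their excess over $\log(1/\eps)$ is given by a variational formula, which evaluates to less than $0.1$ at $\eps=1/2$. Like these works, we use the fact that two histories that reach the same state cannot be told apart by a common continuation.

The closest argument is that of~\cite{KLZ}. From it we take the idea of revealing the keys one at a time from shrinking sets of candidates, which produces the factor $n^n/n!$ (compare the entropy proof of Br\'egman's theorem~\cite{Rad}). We also borrow the use of a random partition of the universe to keep alternative histories legal. To handle history dependence, \cite{KLZ} hide the keys in a nested sequence of additional operations. We instead average over the positions of a sliding window, and we weight each candidate by the time for which the filter is already bound to accept it. These weights keep the loss at $O(\eps)$ bits per key. Naor and Yogev~\cite{NY} study a different sliding window problem, in which the filter is not told which key expires.

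\subsection{Paper Organization}
Section~\ref{sec:prelim} contains definitions and elementary facts. The filter is built in Secs.~\ref{sec:reduce}--\ref{sec:hash}. Section~\ref{sec:lower} presents the sliding window argument and can be read independently of the construction. Theorem~\ref{thm:hi} is proved in Sec.~\ref{sec:hi}, and Theorems~\ref{thm:upper} and~\ref{thm:lower} in Sec.~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
\noindent\textbf{Notation.}
Let $[k]=\{0,\dots,k-1\}$ and $z^+=\max\{z,0\}$. For integers $i\le j$, we write $[i,j]=\{i,\dots,j\}$. The indicator of an event $A$ is $\ind[A]$. Entropy $\HH$ and mutual information $\II$ are measured in nats.

We use Gibbs' inequality in the following form. Let $X$ have a finite range, and let $W$ be a nonnegative function on this range that is determined by $Y$ and satisfies $W(X)>0$. Then
\begin{equation}\label{eq:gibbs}
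\HH(X\mid Y)\le\E\ln\frac{\sum_zW(z)}{W(X)}\;.
\end{equation}

\subsection{Filter Definitions}
\noindent\textbf{Operations.}
The set is initially empty. A sequence of insertions, deletions, and queries is \emph{legal} if it inserts only absent keys, deletes only present keys, and keeps the size of the set at most $n$.

\begin{definition}
A \emph{dynamic filter} with space $s$ has a random tape $\tau$ and at most $2^s$ states. The next state and the answer to a query are functions of $\tau$, the current state, the operation, and its position in the sequence. The filter \emph{supports $T$ operations with error $\eps$} if the following hold for every fixed legal sequence of length at most $T$. A query for a present key is accepted for every $\tau$. A query for an absent key is accepted with probability at most $\eps$.
\end{definition}

\begin{definition}
A filter is \emph{history independent} if its behavior does not depend on the position in the sequence, and its state after any legal sequence is a function of $\tau$ and the current set.
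\end{definition}

\subsection{The Rates}
If $X$ is Poisson with mean $\lambda=\lambda(\eps)$, then
\begin{equation}\label{eq:F}
F(\eps)=\log\frac e\lambda+\frac{\E\log X!}\lambda\;.
\end{equation}

\begin{observation}\label{obs:min}
The function $F(\eps)/(1-\eps)$ has a unique minimizer $\eps_0$, and $\lambda(\eps_0)\le1$.
\end{observation}
\begin{proof}
In terms of $\lambda$, the function is $H_\lambda\cdot e^\lambda/\lambda$. Both factors increase for $\lambda\ge1$. By~\eqref{eq:F}, the function is also equal to $\log e$ times
\[
e^\lambda(1-\ln\lambda)+\sum_{k\ge2}\frac{\ln k!}{k!}\,\lambda^{k-1}\;.
\]
The first term has second derivative $e^\lambda((1-1/\lambda)^2-\ln\lambda)$. Hence the function is strictly convex on $(0,1]$, and it tends to infinity as $\lambda\to0$.
\end{proof}

\begin{observation}\label{obs:gap}
For $\eps\le\eps_1$ and $\lambda=\lambda(\eps)$,
\[
\log\frac e\lambda-\frac{\lambda^2}8\le L(\eps)\le\log\frac e\lambda
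\qquad\text{and}\qquad
\log\frac e\lambda+\frac{\lambda e^{-\lambda}}2\le F(\eps)\le\log\frac e\lambda+\frac\lambda2\;.
\]
\end{observation}
\begin{proof}
We have $\log(e/\lambda)-L(\eps)=2\log\frac{\sinh(\lambda/2)}{\lambda/2}$, and $1\le\sinh(z)/z\le e^{z^2/6}$. The bounds on $F$ follow from~\eqref{eq:F} and $\ind[k=2]\le\log k!\le\binom k2$.
\end{proof}

\section{Reduction: Filters Based on Partial Counter Arrays}\label{sec:reduce}
Fix $\eps$, and let
\[
\eps'\triangleq\min\{\eps,\eps_0\},\qquad
\lambda\triangleq\lambda(\eps'),\qquad
p\triangleq\frac{1-\eps}{1-\eps'},\qquad
N\triangleq\lceil n/\lambda\rceil+2,\qquad
m\triangleq\lceil pN\rceil\;.
\]
A hash function $h:[u]\to[N]$ maps keys to cells. Only the cells in $[m]$ have counters, and the counter of a cell holds the number of present keys that are mapped to it. An update of a key $x$ with $h(x)\ge m$ does nothing. A query for $x$ is rejected if and only if $h(x)<m$ and the counter of $h(x)$ is zero.

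\begin{lemma}\label{lem:reduce}
This filter has no false negatives. If $h$ is fully random, then its false positive probability is at most $\eps-\Omega(1/n)$.
\end{lemma}
\begin{proof}
The cell of a present key has either a positive counter or no counter. An absent key is rejected with probability at least
\[
\frac mN\left(1-\frac1N\right)^n\ge p\,e^{-n/(N-1)}\ge p\,e^{-\lambda}+\Omega(1/n)=1-\eps+\Omega(1/n)\;.\qedhere
\]
\end{proof}

\section{Dynamic Filter (Constant Error)}\label{sec:filter}
We now store the $m$ counters in $mH_\lambda+o(n)$ bits. They are grouped into \emph{bins}, most of which have a short code. The remaining bins are kept in a \emph{spare}.

\paragraph*{Parametrization.}
Let
\[
B\triangleq\lceil\sqrt{\log n}\rceil,\qquad
\delta\triangleq B^{-1/4},\qquad
\ell\triangleq\lceil\log n\rceil,\qquad
n_s\triangleq\lceil n/\log^2n\rceil\;.
\]
There are $b\triangleq\lceil m/B\rceil$ bins, each with $B$ consecutive counters. The last bin is padded with zeros. The filter overflows if a counter reaches $\ell$, if the spare reaches $n_s$ entries, or if the spare fails.

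\subsection{The Bins}
Let $\pi$ be the Poisson distribution with mean $\lambda$. A vector $(c_1,\dots,c_B)$ is \emph{typical} if $\prod_i\pi(c_i)\ge2^{-B(H_\lambda+\delta)}$. There are at most $2^{B(H_\lambda+\delta)}$ typical vectors. Since $\lambda\le1$, the function $\pi$ is nonincreasing. Therefore, lowering a counter preserves typicality.

Each bin has a field of $\lceil B(H_\lambda+\delta)\rceil+1$ bits. The field holds either the index of a typical vector or a mark saying that the bin is in the spare. The \emph{plain form} of a bin lists its counters in $B\lceil\log\ell\rceil=o(\log n)$ bits. Two global tables of $n^{o(1)}$ bits translate between indices and plain forms, and identify the atypical vectors.

\subsection{The Spare}
The spare maps the number of each atypical bin to its plain form. We use the dictionary of Dietzfelbinger and Meyer auf der Heide~\cite{DM}. It stores up to $n_s$ entries of $O(1)$ words each in $O(n_s)$ words, which is $o(n)$ bits. On a sequence of polynomial length, all its operations take constant time, except with a polynomially small failure probability whose exponent we may choose.

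\subsection{Functionality}
An operation on a key $x$ with $h(x)<m$ obtains the plain form of the bin of $h(x)$, either from a table or from the spare. A query reads one counter. An update changes one counter and rewrites the field of the bin. It also inserts, replaces, or deletes the entry of the bin in the spare, so that the spare holds exactly the atypical bins. Each step takes constant time.

\subsection{Overflow Analysis}
\begin{claim}\label{clm:overflow}
Let $h$ be fully random, and fix a set of at most $n$ keys. With probability $1-n^{-\omega(1)}$, all counters are smaller than $\ell$ and fewer than $n_s$ bins are atypical.
\end{claim}
\begin{proof}
A given counter reaches $\ell$ with probability at most $\binom n\ell N^{-\ell}\le1/\ell!=n^{-\omega(1)}$.

For $X\sim\pi$, the nonnegative variable $\log(1/\pi(X))$ has mean $H_\lambda$. It has a finite exponential moment because $\sum_k\sqrt{\pi(k)}<\infty$. By a Chernoff bound, $B$ independent samples of $\pi$ form an atypical vector with probability $\gamma\le e^{-\Omega(\delta^2B)}=(\log n)^{-\omega(1)}$.

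Let $\rho$ be the largest probability that $\ell$ given bins are all atypical. This event is increasing in the counters, so we may assume that there are exactly $n$ keys. The cell loads are then distributed as independent Poisson variables with mean $n/N\le\lambda$, conditioned on having sum $n$. The condition has probability at least $1/(e\sqrt n)$, so $\rho\le e\sqrt n\,\gamma^\ell$.

Apply Markov's inequality to the number of $\ell$-sets of atypical bins. The probability that at least $n_s$ bins are atypical is at most
\begin{equation}\label{eq:moment}
\rho\cdot\binom b\ell\Big/\binom{n_s}\ell\le\rho\cdot\bigl(O(\log^2n)\bigr)^\ell\;,
\end{equation}
which is $n^{-\omega(1)}$.
\end{proof}

\section{Succinct Hash Functions}\label{sec:hash}
Let $k\triangleq\ell^2$. We take $h$ from the construction of Siegel~\cite{Sie} (see also~\cite{DR}). For $u=\poly(n)$, it occupies $o(n)$ bits and is evaluated in constant time. Conditioned on an event of probability at least $1-n^{-a-1}$, its values are uniform and $n^{\Omega(1)}$-wise independent. In particular, they are $(k+1)$-wise independent.

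For a set $S$ of keys and a set $Q$ of cells, the \emph{trace} of $h$ is the restriction of $h$ to $S\cap h^{-1}(Q)$.

\begin{claim}\label{clm:hash}
Let $|S|\le n$ and $|Q|\le\ell B$. For large $n$, the probability of any event that is determined by the trace changes by at most $2^{-k}$ when a fully random function is replaced with a $k$-wise independent one.
\end{claim}
\begin{proof}
Let $\mu=n|Q|/N=O(\log^{3/2}n)$. Fix a trace with $j\le k$ keys. Its probability is $N^{-j}$ times the conditional probability that no other key of $S$ is mapped to $Q$. Under this conditioning, the other keys are $(k-j)$-wise independent. By the Bonferroni inequalities, the conditional probabilities in the two models differ by at most $\mu^{k-j}/(k-j)!$.

There are at most $(n|Q|)^j/j!$ traces with $j$ keys. Hence the differences, over all traces with at most $k$ keys, sum to at most
\[
\sum_{j\le k}\frac{\mu^j}{j!}\cdot\frac{\mu^{k-j}}{(k-j)!}=\frac{(2\mu)^k}{k!}\;.
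\]
In each model, the larger traces have total probability at most $\mu^k/k!$. The claim follows since $\mu=o(k)$.
\end{proof}

\section{Lower Bound via Sliding Windows}\label{sec:lower}
Fix a filter with space $s$ as in Theorem~\ref{thm:lower}. We run it on a window of $n$ random keys that slides one key at a time.

The idea is as follows. Suppose that we know the current state and all keys except for the last $t$. Call a key a candidate if it could have been one of these $t$ keys. The filter must accept a candidate for as long as all $t$ steps remain in the window. This suggests that only an $\eps t/n$ fraction of the keys are candidates. The state would then hold $\log(n/(\eps t))$ bits about the oldest unknown key, and these amounts sum to about $n\log(e/\eps)$. The difficulty is that a key that must be accepted anyway can become a candidate again at little cost. We therefore give such keys a smaller weight.

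\subsection{The Operation Sequence}
Let $T\triangleq Kn$. Independently of $\tau$, choose uniformly at random disjoint \emph{pools} $P_1,\dots,P_T\subseteq[u]$ of $v$ keys each, a key $x_i\in P_i$ for every $i$, and a \emph{test key} $y$ outside all the pools. \emph{Step} $i$ deletes $x_{i-n}$ (if $i>n$) and then inserts $x_i$. Let $M_i$ be the state after step $i$, and let $M_0$ be the initial state. Define
\[
\KK_i\triangleq(\tau,P_1,\dots,P_T,x_1,\dots,x_{i-1})\;.
\]

\begin{definition}\label{def:admit}
An interval $[i,j]\subseteq[1,T]$ of at most $n$ steps \emph{admits} a key $z$ if there are keys $z_k\in P_k\cup\{z\}$, for $k\in[i,j]$, such that (i)~exactly one of them is $z$, and (ii)~running steps $i,\dots,j$ from $M_{i-1}$, with $z_k$ inserted instead of $x_k$, ends in $M_j$.
\end{definition}

The keys that are deleted in steps $i,\dots,j$ were inserted before step $i$. Hence $\KK_i$ and $M_j$ determine which keys $[i,j]$ admits. Note that $[i,j]$ always admits $x_i$.

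\begin{definition}
For every integer $j$, the \emph{residual} of a key $z$ at time $j$ is
\[
r_j(z)\triangleq\max\Bigl(\{0\}\cup\{\,i+n-j\;:\;\text{$[i,j']$ admits $z$ for some $j'\le j$}\,\}\Bigr)\;.
\]
We abbreviate $r_j(y)$ by $r_j$.
\end{definition}

The following properties are immediate. We have $0\le r_j\le n$, and $r_j=0$ unless $1\le j<T+n$. Moreover, for $1\le t\le n$,
\begin{align}
r_j+t&\ge r_{j-t}\;,\label{eq:drop}\\
r_j+t&>n\qquad\text{if $[j-t+1,j]$ admits $y$.}\label{eq:jump}
\end{align}
The next claim is the only place where the correctness of the filter is used.

\begin{claim}\label{clm:fp}
For every $j$, we have $\Pr[r_j>0]\le\eps$.
\end{claim}
\begin{proof}
If $j>T$, then $r_j>0$ implies $r_T>0$, so assume that $1\le j\le T$. Suppose that $r_j>0$. Then some interval $[i,j']$ with $j'\le j<i+n$ admits $y$. Run steps $1,\dots,j$ with the insertions in $[i,j']$ replaced as in Definition~\ref{def:admit}.

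The inserted keys are distinct, since the pools are disjoint and $y$ is used once. Since $j<i+n$, only keys inserted before step $i$ are deleted. The modified sequence is therefore legal, and its final set contains $y$. It ends in $M_j$, so a query for $y$ is accepted in $M_j$.

The actual sequence never inserts $y$, and both the sequence and $y$ are independent of $\tau$. Hence this acceptance has probability at most $\eps$.
\end{proof}

\subsection{The Weights}
Fix a parameter $\beta>0$, and let
\[
c\triangleq1+\int_0^1\ln(1+\beta z)\,dz=\frac{1+\beta}\beta\ln(1+\beta),\qquad\theta\triangleq\frac c\beta\;.
\]
For $1\le t\le n$ and an integer $r\ge0$, define
\[
w_t(r)\triangleq
\begin{cases}
\theta n/t+c&\text{if $r\le t$,}\\
\theta n/r&\text{if $t<r\le n$,}\\
0&\text{if $r>n$.}
\end{cases}
\]
Each $w_t$ is nonincreasing, and $w_t(0)=w_t(t)=\frac{\theta n}t(1+\beta t/n)$. For $0\le r\le n$, let
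\[
\Delta(r)\triangleq\sum_{t=1}^n\left(\ln\frac{w_t(0)}{w_t(r)}+w_t(r)-w_t(r+t)\right)\;.
\]
This is the amount by which a step with residual $r$ weakens our bound.

\begin{claim}\label{clm:weights}
We have $\Delta(0)=0$, and $\Delta(r)\le(c+\theta)n+c$ for $1\le r\le n$. In addition,
\[
\sum_{t=1}^n\bigl(1+\ln w_t(0)\bigr)\ge(1+c+\ln\theta)\,n-O(\log n)\;.
\]
\end{claim}
\begin{proof}
The first statement follows from $w_t(t)=w_t(0)$. For $r\ge1$,
\[
\sum_{t=1}^nw_t(r)=\theta n+c(n-r+1)+\sum_{t=r+1}^n\frac{\theta n}t
\qquad\text{and}\qquad
\sum_{t=1}^nw_t(r+t)=\sum_{t=r+1}^n\frac{\theta n}t\;,
\]
so the harmonic sums cancel. The logarithmic terms vanish for $t\ge r$, and the remaining ones sum to
\[
\sum_{t=1}^{r-1}\left(\ln\frac rt+\ln\Bigl(1+\frac{\beta t}n\Bigr)\right)
\le\ln\frac{r^r}{r!}+\sum_{t=1}^{r-1}\ln\Bigl(1+\frac{\beta t}r\Bigr)
\le r+r(c-1)=cr\;.
\]
Thus $\Delta(r)\le\theta n+c(n+1)$. Finally,
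\[
\sum_{t=1}^n\ln w_t(0)=n\ln\theta+\ln\frac{n^n}{n!}+\sum_{t=1}^n\ln\Bigl(1+\frac{\beta t}n\Bigr)
\ge n\ln\theta+n-O(\log n)+n(c-1)\;.\qedhere
\]
\end{proof}

\subsection{The Information on One Key}
\begin{lemma}\label{lem:one}
Let $n\le j\le T$, $1\le t\le n$, and $i=j-t+1$. Then
\[
\II(x_i;M_j\mid\KK_i)\ge\E\bigl[1+\ln w_t(r_{j-t})-w_t(r_{j-t})+w_t(r_j+t)\bigr]-2\sqrt{w_t(0)/v}\;.
\]
\end{lemma}
\begin{proof}
Define
\[
W(z)\triangleq w_t(r_{i-1}(z))\cdot\ind\bigl[\text{$[i,j]$ admits $z$}\bigr]\;.
\]
The function $r_{i-1}(\cdot)$ depends only on $\tau$ and on the pools and keys of steps $1,\dots,i-1$. Hence $W$ is determined by $(\KK_i,M_j)$. Also, $W(x_i)=w_t(r_{i-1}(x_i))>0$. Let
\[
\alpha\triangleq\frac{W(x_i)}v\le\frac{w_t(0)}v
\qquad\text{and}\qquad
\sigma\triangleq\frac1v\sum_{z\in P_i\setminus\{x_i\}}W(z)\;.
\]
We have $\ln(\alpha+\sigma)\le\sigma-1+2\sqrt\alpha$. Indeed, if $\alpha\le1$, use $\ln(\alpha+\sigma)\le\alpha+\sigma-1$. If $\alpha>1$, use $\ln(\alpha+\sigma)\le\ln\alpha+\sigma$ and $\ln\alpha\le2\sqrt\alpha-2$. Given $\KK_i$, the key $x_i$ is uniform in $P_i$. Applying~\eqref{eq:gibbs} to the restriction of $W$ to $P_i$ gives
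\begin{equation}\label{eq:one}
\II(x_i;M_j\mid\KK_i)\ge\E\ln W(x_i)-\E\ln(\alpha+\sigma)
\ge1+\E\ln W(x_i)-\E\sigma-2\sqrt{w_t(0)/v}\;.
\end{equation}
It remains to express the two expectations in terms of the test key.

First, exchange the roles of $x_i$ and $y$. This preserves the distribution of the experiment and does not change the function $r_{i-1}(\cdot)$. Therefore,
\[
\E\ln W(x_i)=\E\ln w_t(r_{i-1})\;.
\]

Second, let $z$ be uniform in $P_i\setminus\{x_i\}$, so that $\E\sigma\le\E W(z)$. Put $y$ in $P_i$ in place of $z$, and make $z$ the test key. The result again has the distribution of the original experiment. The operations, the states, and the function $r_{i-1}(\cdot)$ are unchanged. The set $P_i\cup\{z\}$ only grows, so if $[i,j]$ admitted $z$ before the exchange, then it still does. Therefore,
\[
\E\sigma\le\E\Bigl[w_t(r_{i-1})\cdot\ind\bigl[\text{$[i,j]$ admits $y$}\bigr]\Bigr]\;.
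\]

Finally, we always have
\[
w_t(r_{i-1})\cdot\ind\bigl[\text{$[i,j]$ admits $y$}\bigr]\le w_t(r_{i-1})-w_t(r_j+t)\;.
\]
If $[i,j]$ admits $y$, then $w_t(r_j+t)=0$ by~\eqref{eq:jump}. Otherwise, the right-hand side is nonnegative by~\eqref{eq:drop}. The lemma follows by substituting in~\eqref{eq:one}, since $i-1=j-t$.
\end{proof}

\subsection{Averaging over the Windows}
\begin{lemma}\label{lem:avg}
For every $\beta>0$,
\[
s\ln2\ge(1+c+\ln\theta)\,n-\frac{K+1}{K-1}\cdot\eps\bigl((c+\theta)n+c\bigr)-4n\sqrt{\frac{c+\theta}v}-O(\log n)\;.
\]
\end{lemma}
\begin{proof}
For every integer $j$ and $1\le t\le n$, let
\[
d_{j,t}\triangleq\ln\frac{w_t(0)}{w_t(r_{j-t})}+w_t(r_{j-t})-w_t(r_j+t)\;.
\]
By~\eqref{eq:drop} and the monotonicity of $w_t$, we have $d_{j,t}\ge0$. For $n\le j\le T$, the chain rule and Lemma~\ref{lem:one} give
\begin{align}
s\ln2&\ge\II(x_{j-n+1},\dots,x_j;M_j\mid\KK_{j-n+1})=\sum_{i=j-n+1}^j\II(x_i;M_j\mid\KK_i)\notag\\
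&\ge\sum_{t=1}^n\bigl(1+\ln w_t(0)\bigr)-\sum_{t=1}^n\E d_{j,t}-4n\sqrt{\frac{c+\theta}v}\;.\label{eq:window}
\end{align}
For the last term, we used $w_t(0)\le(c+\theta)n/t$ and $\sum_{t\le n}t^{-1/2}\le2\sqrt n$.

We now sum $d_{j,t}$ over all integers $j$. Write
\[
d_{j,t}=\left(\ln\frac{w_t(0)}{w_t(r_{j-t})}+w_t(r_{j-t})-w_t(0)\right)+\bigl(w_t(0)-w_t(r_j+t)\bigr)\;.
\]
Each of the two terms vanishes when its residual is zero, and so is nonzero for only finitely many $j$. We may therefore shift the index of the first term by $t$. This gives
\[
\sum_{j=n}^T\sum_{t=1}^nd_{j,t}\le\sum_{j\in\mathbb Z}\sum_{t=1}^nd_{j,t}=\sum_{j=1}^{T+n-1}\Delta(r_j)\;.
\]
By Claims~\ref{clm:fp} and~\ref{clm:weights}, the right-hand side has expectation at most $(K+1)n\cdot\eps((c+\theta)n+c)$. To finish, average~\eqref{eq:window} over the $T-n+1\ge(K-1)n$ values of $j$, and apply the last part of Claim~\ref{clm:weights}.
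\end{proof}

\section{Lower Bound for History Independent Filters}\label{sec:hi}
Fix a history independent filter with space $s$, and let $M(S)$ be its state for the set $S$. Let $C(S)$ be the union of all sets $S'$ with $|S'|=|S|$ and $M(S')=M(S)$. Let $x_1,\dots,x_n$ be uniformly random distinct keys, and let $S_k=\{x_1,\dots,x_k\}$. For a fixed tape $\tau$ and a fixed key $z$, define
\[
p_k(\tau,z)\triangleq\Pr[z\in C(S_k)]
\qquad\text{and}\qquad
f(\tau,z)\triangleq\Pr[\text{$M(S_n)$ accepts $z$}]\;.
\]
Let $\eta\triangleq3n^3/u=o(1)$.

We use the following case of Finner's inequality~\cite{Fin}. Let $V_1,\dots,V_n$ be $\{0,1\}$-valued functions of independent variables, where each variable is read by at most $k$ of the functions. Then $\E\prod_iV_i\le\prod_i(\E V_i)^{1/k}$.

\begin{claim}\label{clm:finner}
For all $\tau$, $z$, and $1\le k\le n$, we have $p_k\le1+\eta-\bigl((1-f-\eta)^+\bigr)^{k/n}$.
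\end{claim}
\begin{proof}
Draw $x_1,\dots,x_n$ independently instead, which changes every probability by at most $n^2/u$. For each of the $n$ cyclic shifts $J$ of $\{1,\dots,k\}$, let $V_J$ indicate that $z\notin C(\{x_i:i\in J\})$. If $V_J=0$, let $S'_J\ni z$ be the lexicographically first set that witnesses this. It depends only on the keys indexed by $J$.

With probability at least $1-2n^3/u$, the keys are distinct and no set $S'_J$ contains a key $x_i$ with $i\notin J$. Suppose that this holds and that some $V_J$ is zero. Then the keys $x_i$ with $i\notin J$ can be legally inserted into $S'_J$. The resulting state is $M(S_n)$, so $M(S_n)$ accepts $z$. By Finner's inequality,
\[
1-f-\eta\le\E\prod_JV_J\le(1-p_k+\eta)^{n/k}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hi}]
The function $W(z)=\ind[z\in C(S_k)]/p_k(\tau,z)$ is determined by $\tau$ and $M(S_k)$, and $\E\sum_zW(z)=u$. By~\eqref{eq:gibbs} and Jensen's inequality,
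\[
\HH(x_k\mid\tau,M(S_k))\le\ln u+\E\ln p_k(\tau,z)\;,
\]
where $z$, like $x_k$, is uniform and independent of $\tau$. The state $M(S_k)$ is obtained from $M(S_n)$ by deleting $x_{k+1},\dots,x_n$. Hence
\[
s\ln2\ge\sum_{k=1}^n\II\bigl(x_k;M(S_n)\mid\tau,x_{k+1},\dots,x_n\bigr)
\ge n\ln\frac{u-n}u-\sum_{k=1}^n\E\ln p_k(\tau,z)\;.
\]
By Claim~\ref{clm:finner}, $s/n\ge\E\,G_n(f(\tau,z))-o(1)$, where
\[
G_n(f)\triangleq-\frac1n\sum_{k=1}^n\log\Bigl(1+\eta-\bigl((1-f-\eta)^+\bigr)^{k/n}\Bigr)\;.
\]
Each $G_n$ is nonincreasing, and $\liminf_nG_n(f)\ge G(f)$ for every $f\in[0,1]$ by Fatou's lemma.

Let $\psi$ be a supporting line of $G^*$ at $\eps$. It is nonincreasing and satisfies $\psi\le G$. On any finite grid that contains $0$ and $1$, we have $G_n\ge\psi-o(1)$. Since $G_n$ is monotone and $\psi$ is Lipschitz, it follows that $G_n\ge\psi-o(1)$ uniformly on $[0,1]$. Finally, $\E f(\tau,z)\le\eps+n/u$, so $s/n\ge\psi(\eps)-o(1)=G^*(\eps)-o(1)$.
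\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Use the filter of Sec.~\ref{sec:filter} with the hash function of Sec.~\ref{sec:hash}. Operations take constant time. The space is
\[
b\cdot\bigl(B(H_\lambda+\delta)+O(1)\bigr)+o(n)=\frac{pH_\lambda}\lambda\cdot n+o(n)=(F^*(\eps)+o(1))\,n\;.
\]

Condition on $h$ being $(k+1)$-wise independent. The bound on the counters in Claim~\ref{clm:overflow} needs only $\ell$-wise independence. By Claim~\ref{clm:hash}, $\rho$ grows by at most $2^{-\ell^2}$, so~\eqref{eq:moment} is still $n^{-\omega(1)}$. Let the spare fail with probability at most $n^{-a-1}$. A union bound over the operations, the spare, and the choice of $h$ shows that the filter overflows with probability at most $n^{-a}$.

For a query to an absent key $x$, condition also on $h(x)$ and apply Claim~\ref{clm:hash} with $Q=\{h(x)\}$. By Lemma~\ref{lem:reduce}, the false positive probability, including all failure events, is at most $\eps-\Omega(1/n)+2^{-k}+O(n^{-a})\le\eps$.
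\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\xi=\min\{\eps,\eps_1\}$, and apply Lemma~\ref{lem:avg} with $\beta=\xi/(1-\xi)$. Then
\[
c=\frac{\lambda(\xi)}\xi,\qquad\theta=\frac{(1-\xi)\lambda(\xi)}{\xi^2},\qquad c+\theta=\frac c\xi\;.
\]
If $\eps\le\eps_1$, then $\eps(c+\theta)=c$. If $\eps>\eps_1$, then $\theta=1$ and $c+\theta=1/(1-\eps_1)$. In both cases,
\[
1+c+\ln\theta-\eps(c+\theta)=L(\eps)\ln2\;.
\]
In both cases we also have $c<2$ and $\eps(c+\theta)<3$. Hence the remaining terms in Lemma~\ref{lem:avg} are $O(n/K+n/\sqrt{\eps v}+\log n)$.

If $u=\omega(n/\eps)$ and the filter supports $\omega(n)$ operations, let $v=\lfloor(u-1)/(Kn)\rfloor$, and let $K$ tend to infinity slowly enough that $2Kn$ operations are supported and $\eps v\to\infty$. The error term is then $o(n)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ANS} Y. Arbitman, M. Naor, and G. Segev. Backyard cuckoo hashing: Constant worst-case operations with a succinct representation. In \emph{FOCS}, 2010.
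\bibitem{BFKKL} M. A. Bender, M. Farach-Colton, J. Kuszmaul, W. Kuszmaul, and M. Liu. On the optimal time/space tradeoff for hash tables. In \emph{STOC}, 2022. arXiv:2111.00602.
\bibitem{BE} I. O. Bercea and G. Even. A dynamic space-efficient filter with constant time operations. In \emph{SWAT}, 2020. arXiv:2005.01098.
\bibitem{BHP} I. O. Bercea, J. B. T. Houen, and R. Pagh. Daisy Bloom filters. In \emph{SWAT}, 2024.
\bibitem{BHKLZ} G. E. Blelloch, Y. Hu, W. Kuszmaul, T. Li, and R. Zhou. Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space. In \emph{FOCS}, 2026. arXiv:2608.06066.
\bibitem{CFGMW} L. Carter, R. Floyd, J. Gill, G. Markowsky, and M. Wegman. Exact and approximate membership testers. In \emph{STOC}, 1978.
\bibitem{CSY} Q. Chen, Z. Shen, and Z. Yu. Beyond the static barrier for ordinary dynamic approximate membership. arXiv:2608.22413, 2026.
\bibitem{DM} M. Dietzfelbinger and F. Meyer auf der Heide. A new universal class of hash functions and dynamic hashing in real time. In \emph{ICALP}, 1990.
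\bibitem{DR} M. Dietzfelbinger and M. Rink. Applications of a splitting trick. In \emph{ICALP}, 2009.
\bibitem{Fin} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Annals of Probability}, 20(4), 1992.
\bibitem{KLZ} W. Kuszmaul, J. Liang, and R. Zhou. Fingerprint filters are optimal. In \emph{FOCS}, 2025. arXiv:2510.18129.
\bibitem{KW} W. Kuszmaul and S. Walzer. Space lower bounds for dynamic filters and value-dynamic retrieval. In \emph{STOC}, 2024.
\bibitem{LP} S. Lovett and E. Porat. A space lower bound for dynamic approximate membership data structures. \emph{SIAM Journal on Computing}, 42(6), 2013.
\bibitem{NY} M. Naor and E. Yogev. Tight bounds for sliding Bloom filters. \emph{Algorithmica}, 73(4), 2015.
\bibitem{PPR} A. Pagh, R. Pagh, and S. S. Rao. An optimal Bloom filter replacement. In \emph{SODA}, 2005.
\bibitem{Rad} J. Radhakrishnan. An entropy proof of Bregman's theorem. \emph{Journal of Combinatorial Theory, Series A}, 77(1), 1997.
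\bibitem{Sie} A. Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM Journal on Computing}, 33(3), 2004.
\bibitem{VT} S. Vatedka and A. Tchamkerten. Local decode and update for big data compression. \emph{IEEE Transactions on Information Theory}, 66(9), 2020.
\end{thebibliography}
\end{document}
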